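\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Zee{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\scrO{\mathcal{O}}
\def\hY{\widetilde{Y}}
\def\hS{\widehat{\Sigma}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\fN{\mathfrak{N}}
\def\Pic{\operatorname{Pic}}
\def\Ker{\operatorname{Ker}}
\def\im{\operatorname{Im}}

\title{Torelli theorems for all boundary strata of I-surfaces with simple elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The I-surfaces with simple elliptic singularities give rise to eight boundary strata of a partial compactification of the moduli space. Friedman and Griffiths proved that the general point of one of these strata is determined by its limiting mixed Hodge structure and monodromy. We prove the generic Torelli theorem for all eight. For three of the strata, we prove the Torelli theorem at every point without $(-2)$-curves, and we show that this restriction cannot simply be dropped. We also show that the period map of the moduli space of I-surfaces is not injective: it contracts a curve.
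\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathcal{M}$ be the moduli space of \textsl{I-surfaces}, the minimal surfaces of general type with $K^2=1$ and $p_g=2$. In \cite{FG}, Friedman and Griffiths study the period map of $\mathcal M$ near the stable surfaces $Y$ having $k\ge 1$ simple elliptic singularities. Let $\hY$ be the minimal resolution of such a surface, let $D_1,\dots,D_k$ be the exceptional elliptic curves, and let $m_i=-D_i^2$. By work of Franciosi, Pardini and Rollenske \cite[Proposition 4.3]{FPR}, the surfaces $Y$ form eight irreducible families $\fN_\tau$, indexed by the $m_i$:
\begin{center}
\begin{tabular}{c|cccccccc}
$\tau$ & $2$ & $1$ & $2,2$ & $2,1$ & $(1,1)^R$ & $(1,1)^E$ & $2,1,1$ & $1,1,1$\\ \hline
$\hY$ & $K3$ & elliptic & rational & rational & rational & Enriques & ruled & ruled\\
$\dim\fN_\tau$ & $20$ & $19$ & $12$ & $11$ & $10$ & $10$ & $2$ & $1$
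\end{tabular}
\end{center}
(The second row gives the birational type.) Friedman and Griffiths replace $Y$ by a $d$-semistable surface $X_0=\hY\cup Z_1\cup\dots\cup Z_k$, where $Z_i$ is an almost del Pezzo surface of degree $m_i$ having $D_i$ as an anticanonical curve. These surfaces form irreducible strata $\cS_\tau$, of dimension $28-k$, in the normal crossing boundary of a partial compactification $\widetilde{\mathcal M}$ of $\mathcal M$.

Let $N_1,\dots,N_k$ be the logarithms of monodromy at $X_0$. We write $\cH(X_0)$ for the following part of the nilpotent orbit on primitive cohomology: the integral mixed Hodge structure $W_2$, the intersection form on $W_2/W_1$, and the unordered collection of subgroups $\im N_i\subseteq W_1$. The Torelli theorem of \cite[Theorem 5.3, Remark 5.4]{FG} says that these data determine a general point of $\cS_{1,1,1}$. The other strata are left open there. For $\cS_{2,2}$ and $\cS_2$, the authors reduce the problem to a finite ambiguity and explain why it is hard to remove. Our main result settles all of the cases.

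\begin{theorem}\label{main}
Let $X_0$ be a very general point of any one of the eight strata $\cS_\tau$, and let $X_0'$ be an arbitrary point of any of them. If $\cH(X_0)\cong\cH(X_0')$, then $X_0\cong X_0'$. In particular, the period map of each stratum has degree one onto its image.
\end{theorem}

Call $X_0$ \textsl{unnodal} if $Y$ has no rational double points and every $Z_i$ is a del Pezzo surface.

\begin{theorem}\label{every}
Let $X_0$ be an unnodal point of $\cS_{2,2}$, $\cS_{2,1,1}$ or $\cS_{1,1,1}$, and let $X_0'$ be an unnodal point of any stratum. If $\cH(X_0)\cong\cH(X_0')$, then $X_0\cong X_0'$.
\end{theorem}

Neither theorem uses the conjectures on extended period maps in \cite[\S4.4]{FG}. One would like to remove all hypotheses and have a Torelli theorem at every point, both in $\mathcal M$ and on the boundary. This is false.

\begin{theorem}\label{fail}
{\rm(i)} The minimal resolutions of the surfaces
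$$z^2=y^5+x_0^3x_1^3(x_0-x_1)^3(x_0-\lambda x_1),\qquad \lambda\ne0,1,$$
in $\Pee(1,1,2,5)$ are I-surfaces with isomorphic polarized integral Hodge structures, and they sweep out a curve in $\mathcal M$.

\noindent{\rm(ii)} There are nonisomorphic $X_0,X_0'\in\cS_{1,1,1}$ with $\cH(X_0)\cong\cH(X_0')$.
\end{theorem}

We do not know whether the period map is injective on the locus in $\mathcal M$ where $K$ is ample, or whether Theorem~\ref{every} holds for the other five strata.

Limiting mixed Hodge structures at other boundary points are studied in \cite{CFPR} and \cite{GPSZ}, and Pearlstein and Zhang \cite{PZ} prove a generic Torelli theorem for I-surfaces which are bidouble planes. Our starting point, as in \cite{FG}, is Carlson's description of extension classes \cite{Carlson} together with the Torelli theorem for anticanonical pairs. These recover part of $Y$. The missing information is a tangent line to a branch curve, or the position of a double fiber. For the rational strata we recover it by elementary projective geometry, from the singular fibers of conic bundles. For the Enriques stratum and the two strata with $k=1$, we specialize to rational surfaces and use the fact that the genus of a curve cannot increase under specialization. We also use the trigonal construction of Recillas \cite{Recillas}, which was applied to the $2$-torsion curve of an elliptic surface by Vakil \cite{Vakil} and van Geemen \cite{vG}. The example in Theorem~\ref{fail}(i) is analogous to the isotrivial elliptic surfaces with constant periods studied by Kloosterman \cite{Kl}.

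Section 1 fixes notation and reduces the problem from $X_0$ to $Y$. Section 2 concerns genus one fibrations with double fibers. Section 3 treats the strata with $k\ge2$ and proves Theorem~\ref{every}. Section 4 treats the strata with $k=1$. Theorems~\ref{main} and \ref{fail} are proved in Section 5.

\section{Preliminaries}

\subsection{The mixed Hodge structures}\label{mhs}
Let $L=K_{\hY}+\sum_iD_i$, so that $L^2=1$ and $L\cdot D_i=0$, and let $\Lambda=W_2/W_1$. We recall the following from \cite[\S\S3--4]{FG}. (The statements there are for $k\ge 2$; the proof of \cite[Theorem 4.1]{FG} applies without change for $k=1$.) With $\xi_i=(D_i,-D_i)$, and cohomology taken modulo torsion,
$$\Lambda=\{\xi_1,\dots,\xi_k,L\}^\perp/\textstyle\sum_i\Zee\xi_i,\qquad\text{a subquotient of } H^2(\hY)\oplus\bigoplus_iH^2(Z_i).$$
We have $\im N_i=H^1(D_i;\Zee)$. The Jacobian $JW_1$ is the quotient of $\bigoplus_iJD_i$ by the restrictions of the numerically trivial line bundles on $\hY$, and each $JD_i$ embeds in it. The extension class of $W_2$ is a homomorphism
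$$\psi\colon\Lambda\to W_1\otimes\mathbb R/\Zee=JW_1.$$
If $\lambda\in\Lambda$ is represented by line bundles $M$ on $\hY$ and $M_i$ on $Z_i$, then $\psi(\lambda)$ is the image of $\big((M_i\otimes M^{-1})|D_i\big)_i$. We will not keep track of the overall sign.

The lattice $\Lambda$ contains with finite index the orthogonal sum of
$$\Lambda_Y=\{L,D_1,\dots,D_k\}^\perp\subseteq H^2(\hY)\qquad\text{and the}\qquad\Lambda_i=K_{Z_i}^\perp\subseteq H^2(Z_i).$$
Here $\Lambda_i$ is the negative definite root lattice $E_8$ if $m_i=1$, and $E_7$ if $m_i=2$. For $k\ge2$, the root system of $\Lambda$ is $E_7+E_7+D_{10}$ for $\tau=(2,2)$ and is $E_8+E_8+E_8$ otherwise \cite[Theorem 5.1, Lemma 5.5]{FG}. For $k\le2$, the $j$-invariants of the $D_i$ are algebraically independent functions on $\fN_\tau$ \cite[Lemma 2.15]{FG}.

\begin{definition}
Let $h(Y)$ be the preimage of $\Lambda_Y$ in $W_2$, together with the form on $\Lambda_Y$ and the ordered list of subgroups $H^1(D_i;\Zee)$. It depends only on $Y$. An isomorphism $h(Y)\to h(Y')$ is \textsl{geometric} if, up to sign, it is induced by an isomorphism of $Y$ with $Y'$.
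\end{definition}

By \cite[Theorem 1.1]{BBT}, the period map of an admissible variation of graded-polarized mixed Hodge structure is a dominant algebraic map onto a closed subvariety of the period space. Thus we may speak of the dimension and the function field of its image. Variations on coarse moduli spaces are understood to be defined on finite covers.

\subsection{Anticanonical pairs}\label{pairs}
Let $S$ be an almost del Pezzo surface of degree one or two, and let $G$ be a smooth anticanonical curve. Restriction of line bundles gives the \textsl{period} $\varphi\colon K_S^\perp\to JG$. We use the following facts \cite[\S1.5 and Appendix]{FG}. Every homomorphism from $E_8$ or $E_7$ to an elliptic curve is a period. The surface $S$ is del Pezzo if and only if $\varphi$ is nonzero on every root. In that case, an isometry $K_S^\perp\to K_{S'}^\perp$ and an isomorphism $JG\to JG'$ which intertwine the periods are induced by an isomorphism $(S,G)\to(S',G')$.

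Suppose that $S$ is a del Pezzo surface of degree one. A \textsl{marking} is an isometry $E_8\to K_S^\perp$. Marked surfaces have no nontrivial automorphisms, and the Bertini involution changes the sign of the marking. Let $o$ be the base point of $|-K_S|$, and let $\Sigma_S$ be the curve fixed by the Bertini involution. It is a nonhyperelliptic curve of genus $4$, which meets each smooth anticanonical curve in the three points $p$ such that $p-o$ has order $2$.

\subsection{Recovering the $d$-semistable model}

\begin{lemma}\label{glue}
Let $X_0,X_0'$ be unnodal. Suppose that $\gamma\colon\cH(X_0)\to\cH(X_0')$ is an isomorphism which carries $\Lambda_i$ to $\Lambda_i'$ and $H^1(D_i)$ to $H^1(D_i')$, and whose restriction to $h(Y)$ is geometric. Then $X_0\cong X_0'$.
\end{lemma}

\begin{proof}
We may assume that $Y=Y'$ and that $\gamma$ is the identity on $h(Y)$. By \S\ref{pairs}, there are isomorphisms $(Z_i,D_i)\to(Z_i',D_i)$ inducing $\gamma$ on $\Lambda_i$ and the identity on $JD_i$. Thus $X_0'$ is obtained from $X_0$ by changing the gluings by translations $t_i\in JD_i$, and $\gamma$ is the identity on $\Lambda$ and on $W_1$. Since both surfaces are $d$-semistable, $m_it_i=0$.

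Regluing by arbitrary translations $t_i$ changes $\psi(\lambda)$ by $\pm\sum_i(\lambda\cdot D_i)t_i$, where $\lambda\cdot D_i$ is the degree of $\lambda$ on $D_i$. For algebraic classes this is the formula of \S\ref{mhs}, and for classes in $\Lambda_Y$ both sides vanish. These classes span a subgroup of finite index, so the general case follows by continuity in the $t_i$. In our situation, therefore, $\sum_i(\lambda\cdot D_i)t_i=0$ for all $\lambda\in\Lambda$.

Every $\mu\in H^2(\hY)$ can be made orthogonal to $L$ by adding a multiple of $L$, and then extends to an element of $\Lambda$ with the same degrees on the $D_i$. If just one $m_i$ equals $2$, then $D_i$ is primitive, so some $\mu$ has degree one on it, and $t_i=0$. If $\tau=(2,2)$, there are classes of degrees $(2,1)$ and $(1,1)$, namely $\varepsilon_{11}$ and $\varepsilon_1$ in \cite[\S5.4]{FG}. Hence again $t_1=t_2=0$.
\end{proof}

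\section{Genus one fibrations with double fibers}

\subsection{The Jacobian fibration}\label{jac}
Let $X\to\Pee^1$ be a relatively minimal genus one fibration with irreducible fibers, whose multiple fibers have the form $2F$ with $F$ smooth. Let $J$ be its Jacobian fibration, and let $\pi\colon\Sigma\to\Pee^1$ be the smooth trigonal curve obtained as the closure of the points of order $2$ in the fibers of $J$. We recall some standard facts \cite[V.13]{BHPV}, \cite[Chapter 4]{CDL}.

Near $2F$, the surface $X$ is the quotient of a quadratic base change of $J$ by an involution. The involution acts on the central fiber $J_0$ as translation by a point $a\in\Sigma$, which we call the point \textsl{attached} to $2F$. Thus $F=J_0/\langle a\rangle$, and $J_0=JF/\langle\eta\rangle$, where $\eta$ is the normal bundle of $F$. The point $a$ generates the image of the $2$-torsion of $JF$. A line bundle of degree zero on the fibers defines a section of $J$. The value of this section is the restriction of the line bundle at a nonmultiple fiber, and is its restriction to $F$, modulo $\eta$, at $2F$.

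If $X$ is rational with one double fiber, or is an Enriques surface, then $J$ is rational. Contracting its zero section gives a del Pezzo surface $\overline J$ of degree one with $\Sigma_{\overline J}=\Sigma$, and the preceding construction gives an isometry from $F^\perp/\Zee F$ to $K_{\overline J}^\perp$.

Now let $S$ be a marked del Pezzo surface of degree one. Let $p\in\Sigma_S$ lie on a smooth anticanonical curve $F$ with period $\varphi$, and put $\eta=p-o$. The blowup of $S$ at $p$ is a genus one fibration with double fiber $2F$. Assume that no root has period $\eta$; then all fibers are irreducible. We write $J(S,p)$ for the resulting marked surface $\overline J$. By the above:
\begin{enumerate}
\item[(J1)] $J(S,p)$ has an anticanonical curve $F/\langle\eta\rangle$ with period $\varphi\bmod\eta$.
\item[(J2)] For every other smooth fiber $G$ of the blowup, the restriction map $K_S^\perp\to JG$ is the period of the corresponding anticanonical curve of $J(S,p)$.
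\end{enumerate}
By (J1) and \S\ref{pairs}, the map $(S,p)\mapsto(J(S,p),a)$ is dominant and generically finite.

\subsection{Conic bundles}\label{conic}
For $v\in E_8$ with $v^2=-4$, the class $f=v-2K_S$ defines a conic bundle $S\to\Pee^1$ with seven singular fibers. Choose a component $\varepsilon_i$ of each. Let $c_1,\dots,c_7\in\Pee^1$ be the images of the $\varepsilon_i$, and let $c_8$ be the image of $o$. These eight points are distinct, because $o$ lies on no exceptional curve. The same vector $v$ and the same roots $\varepsilon_i+K_S$ define points $\bar c_1,\dots,\bar c_8$ on the base of a conic bundle on $J(S,p)$.

The conic bundle has degree two on $F$, and translation by $\eta$ descends to an involution $\iota_p$ of $\Pee^1$. Let $\rho_p\colon\Pee^1\to\Pee^1$ be the quotient map.

\begin{lemma}\label{quot}
Up to an automorphism of $\Pee^1$, $\bar c_i=\rho_p(c_i)$ for all $i$.
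\end{lemma}

\begin{proof}
Put $q_i=\varepsilon_i\cap F$ for $i\le7$, and $q_8=o$. Then $q_i-o=\varphi(\varepsilon_i+K_S)$ and $f|F-2o=\varphi(v)$. By (J1), the corresponding points and divisor class on $F/\langle\eta\rangle$ are the images of the $q_i$ and of $f|F$. The map to $\Pee^1$ defined by this class is the quotient of $F\to\Pee^1$ by $\eta$.
\end{proof}

Fix two conic bundles $f_1,f_2$ with $f_1\cdot f_2=1$. They exhibit $S$ as the blowup of $\Pee^1\times\Pee^1$ at seven points, with exceptional curves $\varepsilon_i$. In particular, the two configurations $(c_i)$ determine the marked surface $S$.

\begin{lemma}\label{hecke}
If $J(S,p)\cong J(S,p')$ as marked surfaces, then $p=p'$.
\end{lemma}

\begin{proof}
Two maps $\Pee^1\to\Pee^1$ of degree two which agree at five points are equal. So $\iota_p=\iota_{p'}$ for both $f_1$ and $f_2$, by Lemma~\ref{quot}. These two involutions define an involution $g$ of $\Pee^1\times\Pee^1$. It preserves the images of the anticanonical curves $F\ni p$ and $F'\ni p'$, and acts on them as translation by $\eta$ and $\eta'$. If $F\neq F'$, then $g$ permutes their eight intersection points $q_1,\dots,q_8$, so $q_j-q_1=\eta$ on $F$ for some $j\ne1$. But $q_j-q_1$ is the period of a root, contrary to our assumption on $p$. Hence $F=F'$ and $\eta=\eta'$.
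\end{proof}

\begin{lemma}\label{two}
A general triple $(S,p,p')$, with $p,p'\in\Sigma_S$, is determined among general triples by the marked surfaces $J(S,p)$ and $J(S,p')$.
\end{lemma}

\begin{proof}
For each conic bundle, the two surfaces determine the eight points $(\rho_p(c_i),\rho_{p'}(c_i))$ of $\Pee^1\times\Pee^1$. If $\iota_p\ne\iota_{p'}$, then $(\rho_p,\rho_{p'})$ maps $\Pee^1$ birationally onto a curve $C$ of bidegree $(2,2)$ through these points.

We claim that, in general, $\iota_p\ne\iota_{p'}$, the eight points are smooth points of $C$, and $C$ is the only curve of bidegree $(2,2)$ through them. These are open conditions on an irreducible family of triples, so one example suffices. Fix an elliptic curve $F$ and distinct points $\eta,\eta'$ of order two, and take $p,p'$ to be the corresponding points of $F$. Then $\iota_p\ne\iota_{p'}$. The eight values $\varphi(\varepsilon_i+K_S)$ and $\varphi(v)$ can be chosen freely, so the $c_i$ are general points of $\Pee^1$ relative to $\rho_p$ and $\rho_{p'}$. The forms of bidegree $(2,2)$ restrict to an eight-dimensional space of sections on $C$. Hence a form vanishing at eight general points of $C$ vanishes on $C$. This proves the claim.

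Normalizing $C$ recovers $(\Pee^1;c_1,\dots,c_8)$. Doing this for $f_1$ and $f_2$ recovers $S$, and Lemma~\ref{hecke} then gives $p$ and $p'$.
\end{proof}

\subsection{The trigonal construction}\label{trig}
Let $X$ be as in \S\ref{jac}, and let $a_1,\dots,a_r\in\Sigma$ be the points attached to its double fibers. Put $B=\sum_j(\pi^*\pi(a_j)-a_j)$.

\begin{lemma}\label{cover}
Let $M$ be a line bundle of degree two on the generic fiber of $X$. Then the pair $(X,M)$ is determined by $J$, the $a_j$, and a line bundle $N$ on $\Sigma$ with $N^2\cong\scrO_\Sigma(B)$.
\end{lemma}

\begin{proof}
The points $x$ of the fibers with $2x\sim M$ form a tetragonal curve $T$. Generically it is a torsor under the $2$-torsion of $J$, and this torsor determines $(X,M)$. The unordered pairs of distinct points in a fiber of $T$ form a curve $\Sigma^\sharp$, which is a double cover of $\Sigma$ via the difference map. Conversely, $\Sigma^\sharp$ determines the torsor: a point of $T$ gives the three pairs containing it, and this identifies a fiber of $T$ with the set of lifts to $\Sigma^\sharp$ of a fiber of $\pi$, modulo the covering involution \cite{Recillas}.

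Near a nonmultiple fiber, $M$ is the square of a line bundle, since the fiber is irreducible. So $T$ has a local section, and $\Sigma^\sharp\to\Sigma$ is unramified there. Around the $j^{\rm th}$ double fiber, the monodromy of $T$ is translation by $a_j$. It fixes the two pairs with difference $a_j$ and moves the other four. Thus $\Sigma^\sharp\to\Sigma$ is branched exactly along $B$, and so is given by a square root of $\scrO_\Sigma(B)$.
\end{proof}

For fixed $J$ and $a_2,\dots,a_r$, the pairs $(a_1,N)$ form a smooth projective curve $\hS$. It is the pullback of multiplication by $2$ on $\Pic\Sigma$ under an Abel--Jacobi embedding. Hence $\hS$ is a connected \'etale Galois cover of $\Sigma$ with group $J\Sigma[2]$.

\begin{corollary}\label{769}
The marked pairs $(S,p)$ for which $J(S,p)$ is a given general marked surface form an irreducible curve of geometric genus $769$.
\end{corollary}

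\begin{proof}
Apply Lemma~\ref{cover} to the blowup of $S$ at $p$, with $M$ the class of the exceptional curve $e$. Since $(e+nF)^2=2n-1$, the curve $e$ is determined by $M$. So the curve of pairs is birational to $\hS$, which has genus $1+3\cdot2^8$.
\end{proof}

\section{The strata with two or three singular points}

\subsection{The rational case with multiplicities $(2,2)$}

\begin{proof}[Proof of Theorem~\ref{every} for $\cS_{2,2}$]
Let $\gamma\colon\cH(X_0)\to\cH(X_0')$ be an isomorphism. The number $k$ and the root system show that $X_0'\in\cS_{2,2}$. Number the curves $D_i'$ so that $\gamma(JD_i)=JD_i'$. The two root systems of type $E_7$ span $\Lambda_1$ and $\Lambda_2$. Since $0\ne\psi(\Lambda_i)\subseteq JD_i$ and $JD_1\cap JD_2=0$, we have $\gamma(\Lambda_i)=\Lambda_i'$. By Lemma~\ref{glue}, it remains to show that $\gamma|h(Y)$ is geometric.

By \cite[Theorem 1.2, \S5.4]{FG}, $\hY$ is the blowup of a smooth double cover of $\mathbb F_1$ at the singular point of the preimage of a section tangent to the branch curve. Taking this section to be $w=0$, the double cover is
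$$z^2=A(t)w^2+P(t)w+\ell(t)^2C(t),$$
where $A,P,C,\ell$ are binary forms of degrees $4,5,4,1$. The curve $D_2$ is $\{(z/w)^2=A\}$, over $w=\infty$, and $D_1$ is $\{(z/\ell)^2=C\}$, over $w=0$. The projection to the $t$-line is a conic bundle, with fiber class $f$. Its singular fibers lie over the ten simple roots $t_i$ of $\Delta=P^2-4\ell^2AC$. Choose a component $\varepsilon_i$ of each, and put $e_i=\varepsilon_i-f/2$. The roots of $\Lambda_Y$ are the $\pm e_i\pm e_j$. An isometry of $D_{10}$ permutes the $\pm e_i$, so we may choose the $\varepsilon_i'$ on $\hY'$ so that $\gamma(e_i)=e_i'$.

Let $u_i=\varepsilon_i\cap D_1$. The $JD_1$-components of $\psi(e_i-e_j)$ and $\psi(e_i+e_j)$ are $u_i-u_j$ and $u_i+u_j-f$. Hence there is an isomorphism $D_1\to D_1'$ which induces $\gamma$, and which carries $u_i$ to $u_i'$ and $f$ to $f'$. The same holds for $D_2$. Both isomorphisms descend to isomorphisms of the $t$-lines taking $t_i$ to $t_i'$, which therefore agree. After changing coordinates, we may assume that $A=A'$, $C=C'$, and that both isomorphisms are the identity.

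The curve $\varepsilon_i$ has an equation $z=\alpha_iw+\beta_i\ell(t_i)$, where $(t_i,\alpha_i)\in D_2$ and $(t_i,\beta_i)\in D_1$ are its points of intersection with these curves. Thus $P(t_i)=2\ell(t_i)\alpha_i\beta_i$. Let $H$ be the connected reduced curve $s^2=A(t)C(t)$. The section $P-2\ell s$ of $\scrO_H(5)$ vanishes at the ten points $(t_i,\alpha_i\beta_i)$. Its norm $\Delta$ has simple roots, so these are all of its zeros, they are simple, and they are smooth points of $H$. The section $P'-2\ell's$ has the same zeros. Therefore $(P',\ell')=(cP,c\ell)$ for a constant $c\neq0$. The substitution $(w,z)\mapsto(cw,cz)$ is an isomorphism $\hY\to\hY'$ which is the identity on $D_1$ and $D_2$ and takes $\varepsilon_i$ to $\varepsilon_i'$. It induces $\gamma$ on $h(Y)$.
\end{proof}

\subsection{The elliptic ruled cases}\label{ruled}
By \cite[Theorems 1.5 and 1.6]{FG}, $\hY$ is a blowup of the symmetric square of an elliptic curve $E$. This surface is ruled over $E$ by the sum map. It has sections $\sigma_b=\{\{b,x\}:x\in E\}$, and a bisection $\Gamma_\epsilon=\{\{x,x+\epsilon\}:x\in E\}$ for each $\epsilon$ of order two. The $D_i$ are the proper transforms of $\Gamma_{\epsilon_1},\Gamma_{\epsilon_2},\sigma_b$ for $\tau=(1,1,1)$, and of $\Gamma_\epsilon,\sigma_{b_2},\sigma_{b_3}$ for $\tau=(2,1,1)$. The points blown up are the intersections of these three curves.

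We have $JW_1=(\bigoplus_iJD_i)/JE$, and the kernel of $JE\to J\Gamma_\epsilon$ is $\langle\epsilon\rangle$. So $JD_i\cap JD_j$ is trivial if the third curve is a section, and is generated by $\epsilon$ if the third curve is $\Gamma_\epsilon$.

\begin{proof}[Proof of Theorem~\ref{every} for $\cS_{2,1,1}$ and $\cS_{1,1,1}$]
The intersections $JD_i\cap JD_j$ show that $X_0'$ lies in the same stratum, and that $\gamma$ matches sections with sections. Number the $D_i'$ so that $\gamma(JD_i)=JD_i'$. Since $W_1\otimes\Q$ is the quotient of $H^1(E;\Q)^3$ by the diagonal, $\gamma|W_1$ is induced by one isomorphism $\beta\colon JE\to JE'$. It preserves the given points of order two.

Each of the three summands $E_8$ of $\Lambda$ contains exactly one $\Lambda_i$ \cite[\S\S5.2--5.3]{FG}. If $j\ne i$, then $\psi(\Lambda_i)\not\subseteq JD_j$: otherwise $\psi(\Lambda_i)$ has order at most two, and $\psi$ kills one of the roots in a subsystem $A_2$. Hence $\gamma(\Lambda_i)=\Lambda_i'$ whenever $m_i=1$. If $\tau=(1,1,1)$, then $\Lambda_Y=0$, and $\beta$ is induced by an isomorphism $\hY\to\hY'$. So Lemma~\ref{glue} applies.

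Let $\tau=(2,1,1)$. By \cite[\S5.3.1]{FG}, the third summand is $\Lambda_1\oplus\Zee\alpha$ as a group. Here $\alpha$ is a simple root, the sum of an exceptional class on $Z_1$ and the class $\mu$ of a fiber minus a section on $\hY$. The fiber over $b$ minus $\sigma_c$ restricts to $b-c-b_j$ on $\sigma_{b_j}\cong E$. Hence the image of $\psi(\alpha)$ in $JW_1/JD_1\cong JE$ is $\delta=b_3-b_2\neq0$. The coefficient of $\alpha$ in a root is $0$ or $\pm1$, except for one pair of roots orthogonal to $\Lambda_1$. So the roots of the third summand which $\psi$ maps into $JD_1$ form a system of type $E_7$ or $E_7+A_1$. It follows that $\gamma(\Lambda_1)=\Lambda_1'$.

Changing the sign of $\gamma$ if necessary, we have $\gamma(\alpha)\equiv\alpha'\bmod\Lambda_1'$, and so $\beta(\delta)=\delta'$. Thus $\beta$ is induced by an isomorphism $E\to E'$ with $b_j\mapsto b_j'$. The resulting isomorphism $\hY\to\hY'$ takes $\mu$ to $\mu'$, so it agrees with $\gamma$ on the rank one lattice $\Lambda_Y$. Again Lemma~\ref{glue} applies.
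\end{proof}

\subsection{The remaining cases with $k=2$}
For $\{i,j\}=\{1,2\}$, let $\psi_i\colon\Lambda\to JW_1/JD_j$ be the map induced by $\psi$. In the rational cases its target is $JD_i$.

\begin{proposition}\label{k2}
Let $\tau$ be $(2,1)$, $(1,1)^R$ or $(1,1)^E$, and let $Y,Y'\in\fN_\tau$ be very general. Then $\psi_1$ and $\psi_2$ are injective on $\Lambda_Y$, and every isomorphism $h(Y)\to h(Y')$ is geometric.
\end{proposition}

It is enough to prove the injectivity, and to show that $h(Y)\cong h(Y')$ implies $Y\cong Y'$, compatibly with the numbering. Indeed, an automorphism of $h(Y)$ acts on $JD_i$ by a sign $s_i$. Since $\psi_i$ is injective, it acts on $\Lambda_Y$ by $s_i$ as well. So $s_1=s_2$, and the automorphism is $\pm1$. We take the three cases in turn.

\subsubsection{Multiplicities $(2,1)$}\label{21}
By \cite[Theorem 1.3]{FG}, a general $Y$ is given by a del Pezzo surface $S$ of degree one, a point $p\in\Sigma_S$, a fiber $G$ of the blowup of $S$ at $p$, and a curve $\Gamma\in|-K_S|$. The surface $\hY$ is obtained by further blowing up $G\cap\Gamma=\{p_1,p_2\}$, and $D_1$, $D_2$ are the proper transforms of $G$, $\Gamma$. These data have $11=\dim\fN_{2,1}$ moduli, so they are general. We have $\Lambda_Y=K_S^\perp\oplus A_1$, and $\psi_i$ sends a generator of $A_1$ to $p_1-p_2\in JD_i$.

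Mark $S$. Then $\psi_2|K_S^\perp$ is the period of $(S,\Gamma)$, and $\psi_1|K_S^\perp$ is the period of $(J(S,p),G)$ by (J2). Both periods are very general, and $p_1-p_2$ moves in $J\Gamma$ with $G$, and in $JG$ with $\Gamma$. So the $\psi_i$ are injective. By \S\ref{pairs}, $h(Y)$ determines the marked pairs $(S,\Gamma)$ and $(J(S,p),G)$. By Lemma~\ref{hecke} it determines $p$, and hence $G$ and $Y$.

\subsubsection{The rational case with multiplicities $(1,1)$}
Let $(S,p,p')$ be general, with $p,p'\in\Sigma_S$. Blow up $p$ and $p'$ to get a surface $\hY$ with exceptional curves $e$ and $e'$. Let $D_1\in|-2K_S-2e-e'|$ be the fiber through $p'$ of the fibration defined by $p$, and define $D_2\in|-2K_S-e-2e'|$ symmetrically. These are disjoint smooth elliptic curves with $D_i^2=-1$.

The class $K_{\hY}+D_1$ is that of the proper transform $F$ of the anticanonical curve through $p$. So $L\sim F+D_2$, with $L\cdot F=L^2=1$, and $L$ is trivial on both $D_i$. Thus $L$ is nef and big. Any other curve orthogonal to $L$ would be orthogonal to both $D_i$, so would lie in $\Lambda_Y=K_S^\perp$, and there is no such curve. Contracting the $D_i$ therefore gives a surface $Y\in\fN_{1,1}^R$. It determines the triple up to order, because $e'\sim2K_{\hY}+D_1$. The triples have $10$ moduli, so they give a dense subset of $\fN_{1,1}^R$.

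By (J2), $\psi_1|\Lambda_Y$ and $\psi_2|\Lambda_Y$ are the periods of very general anticanonical curves on $J(S,p)$ and $J(S,p')$. Hence they are injective, and they determine these two marked surfaces. Now apply Lemma~\ref{two}.

\subsubsection{The Enriques case}
Let $X$ be the minimal model of $\hY$. The images of $D_1,D_2$, which we denote by the same letters, are half-fibers with $D_1\cdot D_2=1$, and $\Lambda_Y=\{D_1,D_2\}^\perp\cong E_8$. By a \textsl{marking} of $X$ we mean a lift to $\Pic X$ of an isometry $E_8\to\Lambda_Y$. It gives triples $\theta_i=(JD_i,\eta_i,\varphi_i)$, where $\eta_i=K_X|D_i$ and $\varphi_i\colon E_8\to JD_i$ is restriction. Since $JW_1=(JD_1\oplus JD_2)/\langle(\eta_1,\eta_2)\rangle$, markings correspond to lifts of $\psi|\Lambda_Y$ to $JD_1\oplus JD_2$. So an isomorphism $h(Y)\to h(Y')$ carries a marking of $X$ to a marking of $X'$ with the same $\theta_1,\theta_2$.

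Let $\mathcal Q$ be the $10$-dimensional moduli space of marked triples $(X,D_1,D_2)$. Changes of marking permute its components transitively. It therefore suffices to find one component whose general point is the only point of $\mathcal Q$ with its value of $(\theta_1,\theta_2)$. We do this by finding a valuation with a unique, unramified extension.

\smallskip
\noindent\textit{Step 1: the structure of $\mathcal Q$.}
Let $K_0$ be the function field of the irreducible $9$-dimensional variety of triples $\theta_1$. By \S\ref{jac} and \S\ref{pairs}, $\theta_1$ determines the marked Jacobian $\overline J$ of the fibration $|2D_1|$, the anticanonical curve corresponding to $2D_1$, and the point $a_2\in\Sigma$ attached to $2D_1$. Apply Lemma~\ref{cover} with $M=D_2$, and note that $(D_2+nD_1)^2=2n$. We find that $X$, its marking, and the pencil $|2D_2|$ are determined by $\theta_1$ and a point of $\hS$. Counting dimensions, $\mathcal Q$ is generically a double cover of a variety with function field $K_1=K_0(\hS)$. The covering involution $\sigma$ replaces $D_2$ by the other half-fiber of its pencil. In particular $\theta_1$, and by symmetry $\theta_2$, is very general, so the $\psi_i$ are injective.

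\smallskip
\noindent\textit{Step 2: a boundary divisor.}
By \cite[VIII.18]{BHPV}, $X$ is the quotient of the $K3$ surface
$$w^2=\sum_{0\le i,j\le4,\ i+j\text{ even}}c_{ij}s^it^j$$
by $(s,t,w)\mapsto(-s,-t,-w)$, with $D_1=\{s=0\}$ and $D_2=\{t=0\}$. The equation is unique up to rescaling $s,t,w$. Consider the divisor $c_{04}=0$. With $u=s^2$, $x=st$, $z=sw$, the quotient becomes
\begin{align*}
z^2={}&c_{40}u^3+(c_{20}+c_{31}x+c_{42}x^2)u^2+(c_{00}+c_{11}x+c_{22}x^2+c_{33}x^3+c_{44}x^4)u\\
&+x^2(c_{02}+c_{13}x+c_{24}x^2).
\end{align*}
This is a del Pezzo surface $S$ of degree one, on which $D_2=\{x=0\}$ is a smooth anticanonical curve. The function $u$ gives the genus one fibration defined by a point $p\in\Sigma_S$ over $x=\infty$. Its fiber $G=\{u=0\}$ has a node at $x=0$. Conversely, a general triple $(S,p,G)$, with $G$ a nodal fiber, has such an equation, unique up to rescaling.

The limit of $X$ is obtained by blowing up $S$ at $p$ and at the node of $G$, and contracting the proper transform of $G$, which is a $(-4)$-curve. Line bundles in $K_S^\perp$ descend to this surface. They extend uniquely to the nearby $X$, since $H^1(\scrO)=H^2(\scrO)=0$. Thus a marking of $S$ gives a marking of the nearby $X$. We obtain a divisorial valuation $v$ on a component of $\mathcal Q$, whose residue field $k(v)$ is the function field of the variety of marked triples $(S,p,G)$.

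Along $v$, the surface $\overline J$ specializes to $J(S,p)$, its distinguished anticanonical curve specializes to the one corresponding to $G$, and $\varphi_2$ specializes to the period of $(S,D_2)$. The other half-fiber $\{t=\infty\}$ becomes nodal. So $j(D_2)$ is regular at $v$ and has a pole at $\sigma v$.

\smallskip
\noindent\textit{Step 3: uniqueness.}
Let $K'\supseteq K_0$ be the function field of the image of this component under $(\theta_1,\theta_2)$, and let $v'$, $v_0$ be the restrictions of $v$ to $K'$, $K_0$. They are nontrivial, since $j(D_1)$ has a pole. By Step 2 and Lemma~\ref{hecke}, $k(v')=k(v)$. In particular $K'$ has transcendence degree $10$.

Let $\nu$ be any extension of $v'$ to a component of $\mathcal Q$ with the same image. The curve $\hS$ has good reduction at $v_0$, because $J(S,p)$ is a del Pezzo surface. Suppose that $\nu|K_1$ were centered at a closed point of the special fiber. Then its residue field would be a rational function field over a finite extension of $k(v_0)$, and $k(\nu)$ would have degree at most two over it. But $k(\nu)\supseteq k(v)$ contains the function field over $k(v_0)$ of the nonhyperelliptic curve $\Sigma_{J(S,p)}$. Indeed, $k(v_0)$ is algebraic over the field of moduli of $J(S,p)$, and $(S,p)\mapsto(J(S,p),a)$ is dominant. This is a contradiction.

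So $\nu|K_1$, and in particular $v|K_1$, is the valuation defined by the special fiber. Its extensions to $\mathcal Q$ are the two distinct valuations $v$ and $\sigma v$, and these differ on $K'$. Hence $\nu=v$. Also $v$ is unramified over $K_1$, and so over $K_0$ and over $K'$. Thus $v'$ has a unique extension, with ramification index and residue degree one. The total degree of $\mathcal Q$ over $K'$ is therefore one. This completes the proof of Proposition~\ref{k2}. \qed

\begin{corollary}\label{recog}
For $\tau$ as in Proposition~\ref{k2} and $X_0\in\cS_\tau$ very general, $\Lambda_i=\psi^{-1}(JD_i)$.
\end{corollary}

\begin{proof}
Let $j\ne i$. The map $\psi_j$ vanishes on $\Lambda_i$. It is injective on $\Lambda_Y\oplus\Lambda_j$, since the period of $Z_j$ is very general and independent of $Y$. Finally $\Lambda_i$ is primitive, as $E_7$ and $E_8$ have no proper even overlattices.
\end{proof}

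\section{The strata with one singular point}

The goal of this section is the following result.

\begin{proposition}\label{k1}
Let $m=1$ or $2$, and let $Y,Y'\in\fN_m$ be very general. Then every isomorphism $h(Y)\to h(Y')$ is geometric.
\end{proposition}

Let $K=\Cee(\fN_m)$. Let $K_0\subseteq K'\subseteq K$ be the function fields of the images of the period maps of $\Lambda_Y$ and of $h(Y)$. The main point is to show that $K'=K$.

\subsection{The associated $K3$ surface}\label{K3}
If $m=2$, then $\hY$ is the blowup of a $K3$ double plane at the singular point of the preimage of a line tangent to the branch sextic \cite[Introduction]{FG}. The lattice $\Lambda_Y$ is the primitive cohomology of the $K3$ surface. By the Torelli theorem for $K3$ surfaces, $K_0$ is the function field of their $19$-dimensional moduli space. The very general fiber of $K$ over $K_0$ is the sextic.

If $m=1$, then $\hY$ is a minimal genus one fibration with $p_g=1$ and one double fiber $2F$, where $F\sim K_{\hY}$, and $D_1$ is a bisection. Its Jacobian $J$ is a $K3$ surface. An algebraic genus one fibration is determined, up to countably many choices, by its Jacobian and the positions of its multiple fibers. Since $\dim\fN_1=19$, the surface $J$ is general in its $18$-dimensional moduli space, and $F$ is in general position.

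Away from $F$, the surface $\hY$ has a $C^\infty$ section, and so is diffeomorphic to the complement of a fiber $f$ in $J$. This gives an isometric embedding $f^\perp/\Zee f\to F^\perp/\Zee F\cong\Lambda_Y$. It is onto, since both lattices are unimodular of rank $20$. It respects Hodge structures, since over $\Q$ both sides are $H^1(\Pee^1;j_*\mathbb V)$ for the same variation $\mathbb V$ of weight one \cite{Zucker}. So $K_0$ is the function field of the moduli space of the $J$. Apply Lemma~\ref{cover} with $M=D_1$, noting that $(D_1+nF)^2=2n-1$. We find that the very general fiber of $K$ over $K_0$ is the curve $\hS$, where $\Sigma$ is a very general curve $w^3+g_8(y)w+g_{12}(y)=0$, of genus $10$.

\subsection{Specialization to $\cS_{2,1}$}

\begin{lemma}\label{limit}
Let $V$ be a normal variety, $E$ a prime divisor, and $\mathbb V$ an admissible variation of graded-polarized mixed Hodge structure on $V-E$, with logarithm of monodromy $N\ne0$ around $E$. Let $K_{\mathbb V}\subseteq\Cee(V)$ be the function field of its period image. Then $\operatorname{ord}_E$ restricts to a divisorial valuation of $K_{\mathbb V}$, with residue field $k_{\mathbb V}\subseteq\Cee(E)$. If two general points of $E$ give the same values to the functions in $k_{\mathbb V}$, then the limiting mixed Hodge structures on $\Ker N$ at these points are isomorphic.
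\end{lemma}

\begin{proof}
If the restriction were trivial, the period map would extend across a general point of $E$, forcing $N=0$. So it is divisorial. Choose a normal model $V'$ of $K_{\mathbb V}$ on which its center is a divisor. The map $V\dashrightarrow V'$ is a flat morphism near the general point of $E$. Let two such points have the same image. After a base change, a general disk in $V'$ through this image lifts to a disk through each of them. The two pulled back variations on the punctured disk are pointwise isomorphic. Since graded-polarized integral mixed Hodge structures have finite automorphism groups, the variations become isomorphic after a further base change. The mixed Hodge structure on $\Ker N$ is unaffected by these base changes.
\end{proof}

\begin{lemma}\label{genus}
The extension $K'/K_0$ has transcendence degree one. The genus of its very general fiber is at least $4$ if $m=2$, and at least $769$ if $m=1$.
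\end{lemma}

\begin{proof}
By \cite[\S2.2]{FG}, the two singular points of a general $Y_0\in\fN_{2,1}$ can be smoothed independently. So $E=\cS_{2,1}$ is a divisor in the closure of $\cS_m$. Let $D_i$ be the curve with $m_i=m$, and let $D_j$ be the other one. We apply Lemma~\ref{limit} to the variations $\Lambda_Y$ and $h(Y)$, obtaining residue fields $k_0\subseteq k'\subseteq\Cee(E)$.

At a point of $E$ we have $W_2=\Ker N_i\cap\Ker N_j$. So, in the limit of $h(Y)$, the kernel of $N_j$ is the preimage in $W_2$ of $\Lambda_i^\perp\subseteq\Lambda$. It comes with the subgroups $H^1(D_i)$ and $H^1(D_j)$. By Corollary~\ref{recog} it determines $h(Y_0)$, and by Proposition~\ref{k2} it determines $Y_0$. Hence $k'\supseteq\Cee(\fN_{2,1})$.

In the limit of $\Lambda_Y$, the kernel of $N_j$ is the extension given by $\psi_j\colon\Lambda_i^\perp\to JD_j$. Thus $(JD_j,\psi_j)$ is locally constant on the general fibers of $k_0$. By \S\ref{21}, the restriction of $\psi_j$ to $\Lambda_{Y_0}\oplus\Lambda_j$ is very general. So $(JD_j,\psi_j)$ has $18$ moduli if $m=2$, and $17$ if $m=1$. This is the transcendence degree of $k_0$. Hence the general fibers of $k_0$ have the same components as the fibers of $(JD_j,\psi_j)$.

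We describe the images of these components in $\fN_{2,1}$, using the notation of \S\ref{21}. If $m=2$, then $(S,\Gamma)$ and $p_1-p_2$ are fixed. This fixes $p_1$ up to finitely many choices, while $p$ runs over $\Sigma_S$, which has genus $4$. If $m=1$, then $(J(S,p),G)$ and $p_1-p_2$ are fixed. The pair $(S,p)$ runs over the curve of Corollary~\ref{769}, and it determines $\Gamma$ up to finitely many choices. Passing from marked to unmarked surfaces does not change these curves, since $\psi_j$ is injective.

As $k'\supseteq\Cee(\fN_{2,1})$, the components of the general fiber of $k'$ over $k_0$ dominate curves of genus $4$ and $769$ respectively. So $K'/K_0$ is transcendental, of transcendence degree one by \S\ref{K3}. These components occur in a degeneration of the general fiber of $K'/K_0$. By semistable reduction, that fiber has at least the same genus.
\end{proof}

\subsection{Jacobians and Prym varieties}
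We use the following bound of Ciliberto, van der Geer and Teixidor \cite{CGT}: \emph{the very general member of a family of curves of genus $g\ge2$ with at least $2g-1$ moduli has a simple Jacobian.} Indeed, a splitting of the Jacobian gives a decomposition $H^0(\omega)=U_1\oplus U_2$, and the products $U_1\cdot U_2$ annihilate the tangent space to the family. By Hopf's lemma these products span a space of dimension at least $g-1$, which leaves at most $2g-2$ moduli.

\begin{lemma}\label{prym}
Let $\Sigma$ be a very general curve $w^3+g_8(y)w+g_{12}(y)=0$.
\begin{enumerate}
\item[\rm(i)] The monodromy of this family acts irreducibly on $J\Sigma[2]$, and $J\Sigma$ is simple.
\item[\rm(ii)] Every subfield of $\Cee(\hS)$ of positive genus contains $\Cee(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family contains the deformations of lower weight of the singularity $w^3+y^{12}$, and the Milnor fiber is $\Sigma$ minus three points. So the vanishing cycles span $H_1(\Sigma;\Zee)$, form a single orbit up to sign, and include a chain of type $A_4$ \cite[Chapters 2--4]{AGV}. By the Picard--Lefschetz formula, the monodromy acts irreducibly modulo $2$, and all of its subgroups of finite index act irreducibly over $\Q$. This proves (i).

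The Jacobian of $\hS$ is isogenous to $\prod_\chi P_\chi$, where $\chi$ runs over $J\Sigma[2]=\operatorname{Hom}(H_1(\Sigma),\Zee/2)$. Here $P_0=J\Sigma$, and for $\chi\ne0$, $P_\chi$ is the $9$-dimensional Prym variety of the double cover defined by $\chi$.

We first show that these Prym varieties are simple. By \cite{Recillas}, $P_\chi$ is the Jacobian of a curve $T$ of genus $9$ with a simply branched pencil $A$ of degree four, and $(T,A)$ determines $\Sigma$. The monodromy group of the pencil is $\mathfrak S_4$, so $T$ is not hyperelliptic by the Castelnuovo--Severi inequality. By Clifford's theorem, such pencils on $T$ move in a family of dimension at most $h^0(2A)-3\le1$. As $\Sigma$ has $18$ moduli, $T$ has at least $17$. Hence $P_\chi$ is simple.

Next we show that $P_\chi$ and $P_{\chi'}$ are not isogenous for distinct nonzero $\chi,\chi'$. An isogeny would persist over a finite cover of the family, so the two would degenerate along the same vanishing cycles. At a node with vanishing cycle $\delta$, the variety $P_\chi$ acquires a toric part exactly when $\chi(\delta)=0$ and $\chi\ne\langle\delta,\cdot\rangle$. Choose $\delta_0$ with $(\chi+\chi')(\delta_0)=1$. It is an inner vertex of a chain of type $A_4$; let $\delta_1,\delta_2$ be its neighbors. For $n=1,2$, one of the vanishing cycles $\delta_n$, $\delta_n\pm\delta_0$ also has $\chi+\chi'=1$. This gives three vanishing cycles, distinct modulo $2$, on which $\chi+\chi'=1$. One of them has $\langle\delta,\cdot\rangle\ne\chi,\chi'$. Along it exactly one of $P_\chi$, $P_{\chi'}$ degenerates.

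Now let $\hS\to C$ be a map onto a curve of positive genus. By what we have shown, the pullback of $H^0(\omega_C)$ contains a whole eigenspace $H^0(\Sigma;\omega_\Sigma\otimes\chi)$. So $\Cee(C)$ contains the subfield of $\Cee(\Sigma)$ generated by the ratios of these sections. If this subfield were proper, it would be rational, by (i). The linear system would then be composed with a pencil, of degree at least $3$ since $\Sigma$ is not hyperelliptic. As the system has dimension at least $8$ and degree $18<3\cdot8$, this is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{k1}]
Let $C$ be the very general fiber of $K'/K_0$. If $m=2$, then $C$ has positive genus and is dominated by a very general plane sextic. Sextics have genus $10$ and $19$ moduli, so this sextic has a simple Jacobian. Hence it is isomorphic to $C$ by the given map, and $K'=K$.

If $m=1$, then $C=\hS/H$ for a subgroup $H\subseteq J\Sigma[2]$, by Lemmas~\ref{genus} and \ref{prym}(ii). The subgroup is invariant under monodromy, since $K'$ is defined over $K_0$. It is not all of $J\Sigma[2]$, since $C$ has genus greater than $10$. By Lemma~\ref{prym}(i), $H=0$, and again $K'=K$.

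Thus $h(Y)\cong h(Y')$ implies $Y\cong Y'$. An automorphism of $h(Y)$ acts by a sign on $H^1(D_1)$, and by a sign on the very general Hodge structure $\Lambda_Y$ of $K3$ type. If the signs could differ, the variation $h(Y)$ would split over $\Q$. Then $\psi_i|\Lambda_{Y_0}$ would be torsion in the limit considered in Lemma~\ref{genus}, contrary to Proposition~\ref{k2}. So the automorphism is $\pm1$.
\end{proof}

\section{The Torelli theorem and its limits}

\subsection{Proof of Theorem~\ref{main}}
Suppose first that $X_0$ and $X_0'$ are both very general in their strata, and let $\gamma\colon\cH(X_0)\to\cH(X_0')$ be an isomorphism. The two surfaces have the same $k$. If $k=3$, or if either lies in $\cS_{2,2}$, then Theorem~\ref{every} applies.

Otherwise, number the $D_i'$ so that $\gamma(JD_i)=JD_i'$. Then $\gamma(\Lambda_i)=\Lambda_i'$. For $k=2$ this is Corollary~\ref{recog}. For $k=1$ it holds because $\Lambda_1$ is the group of Hodge classes in $\Lambda$. In particular $m_i=m_i'$. The types $(1,1)^R$ and $(1,1)^E$ are distinguished, as in \cite[\S5.3]{FG}, by whether $JD_1\cap JD_2=0$. So the two surfaces lie in the same stratum. By Propositions~\ref{k2} and \ref{k1}, $\gamma|h(Y)$ is geometric, and $X_0\cong X_0'$ by Lemma~\ref{glue}.

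It follows that the period image of each stratum has dimension $28-k$. The points which are not very general, in the strata with a given $k$, lie in countably many subvarieties of smaller dimension. A very general $X_0$ has its period outside the images of these subvarieties. So any $X_0'$ with $\cH(X_0')\cong\cH(X_0)$ is itself very general, and the previous case applies. \qed

\subsection{Proof of Theorem~\ref{fail}}
(i) The surface avoids the singular points of $\Pee(1,1,2,5)$. Its singularities are three points with local equation $z^2=y^5+x^3$, which are rational double points of type $E_8$. So the minimal resolutions $X_\lambda$ are I-surfaces, and they form a smooth family. The primitive cohomology of $X_\lambda$ has rank $32$, so it is $E_8^3\oplus T$ with $T$ of rank $8$, and $H^{2,0}\subseteq T\otimes\Cee$.

Let $\zeta$ be a primitive fifth root of unity. The automorphism $y\mapsto\zeta y$ acts on the family and preserves $T$. It multiplies both $2$-forms $x_i(x_0\,dx_1-x_1\,dx_0)\wedge dy/z+\cdots$, which in the chart $x_1=1$ are $dx_0\wedge dy/z$ and $x_0\,dx_0\wedge dy/z$ up to sign, by $\zeta$. The eigenspaces of the four primitive fifth roots of unity in $T\otimes\Cee$ are Galois conjugate, so each has dimension at most two. Hence $H^{2,0}$ is the whole $\zeta$-eigenspace. This subspace is flat, so the variation of Hodge structure is locally constant.

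The canonical curves of the canonical model are the curves $(x_0:x_1)=\text{const}$. Exactly four are singular, those over $0,1,\infty,\lambda$, and only the first three pass through singular points of the surface. Thus $X_\lambda$ determines $\lambda$ up to at most six choices.

\smallskip
\noindent(ii) Fix $Y\in\fN_{1,1,1}$, with $D_3$ the section, and fix $Z_2$. By \S\ref{ruled}, $JD_1\cap JD_3$ is generated by a point $\epsilon$ of order two. Choose a nonzero homomorphism $\chi\colon E_8\to\langle\epsilon\rangle$. By \S\ref{pairs}, there is a surface $X_0$ for which the periods of $Z_1$ and $Z_3$ are $\chi$ and $0$, and a surface $X_0'$ for which they are $0$ and $\chi$. Since $\Lambda=\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$, exchanging $\Lambda_1$ with $\Lambda_3$ gives an isomorphism $\cH(X_0)\cong\cH(X_0')$. An isomorphism $X_0\to X_0'$ would preserve the section $D_3$, and so would identify $(Z_3,D_3)$ with $(Z_3',D_3)$. But one of these pairs has period zero and the other does not. \qed

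\end{document}
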